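\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hT}{\hat{T}}

\begin{document}

\title{A hybrid dynamical-stochastic model of maximum temperature with ordinal feedback that reproduces the complexity--entropy plane exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daily temperature combines slow forcing with irregular fluctuations, and the complexity--entropy plane is one test of whether a model captures both. A recent hybrid model of the maximum temperature of Imphal passes this test approximately for single months at embedding dimension $d=4$, but fails it for the complete 1951--2024 record at $d=7$. We replace its prescribed chaotic forcing by a feedback on the ranks of the preceding days. We prove that the resulting explicit model reproduces the whole ordinal pattern distribution exactly, for every record and every $d$. Our main theorem determines which pattern distributions a stationary or seasonal process can have at all. It shows that the model realizes every one of them, with bounded moments and exponential loss of its initial condition. The mean-square departure from the seasonal backbone can be made of the optimal order in the backbone's daily change. In sample, exact ordinal agreement can be had together with strictly better $R^2$, $RMSE$ and $KGE$ than those of the earlier model. We also derive a Langevin equation with delayed feedback whose daily samples are exactly the model, and solve its Fokker--Planck equation. All results are analytical.
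\end{abstract}

\maketitle

\section{Introduction}
The maximum temperature of a region responds to seasonal forcing, to long-term warming and to weather on the scale of days. Since the work of Hasselmann~\cite{Hasselmann}, such variability has been described by slow deterministic dynamics coupled to noise, and weather generators apply the same idea to local records~\cite{Richardson}. A demanding check on these models uses the ordinal patterns of $d$ consecutive values~\cite{BP}. Their distribution gives the permutation entropy $H$ and the statistical complexity $C$, the coordinates of the complexity--entropy ($CH$) plane~\cite{Rosso}.

Singh, Chanu, Singh and Singh~\cite{Singh} applied this check to Imphal, Northeast India. Their model adds a Fourier backbone, a cubic or Lorenz feedback, and white, colored or L\'evy noise. With Lorenz feedback it lies close to the data in the $CH$ plane for each month at $d=4$. For the complete record at $d=7$, the data have lower $H$ and much higher $C$ than the model. The authors suggest that long-range dynamics may be missing, and leave the extension open.

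Other approaches control ordinal patterns more directly. Constrained randomization~\cite{Schreiber} and the ordinal surrogates of Hirata, Shiro and Amig\'o~\cite{Hirata} preserve chosen statistics of a given record, but supply no equation of motion and do not run beyond it. Markov chains on patterns have been used to regenerate signals~\cite{McCullough,Politi} and to generate symbolic sequences~\cite{Ricci,Potratzki}. The difficult step is to turn the symbols back into numbers, and the recent study~\cite{Potratzki} leaves it unspecified. On the theoretical side, Borga and Penaguiao~\cite{Borga} showed that the limiting pattern frequencies of long permutations are exactly those that satisfy a balance condition. Bandt~\cite{Bandt} extended every such distribution to a stationary random \emph{order}, without numerical values. Balance does not suffice for a temperature model, because the values may be forced to drift away or to collapse onto each other. We know of no earlier criterion that separates these cases, and of no explicit model proved to be stable whenever stability is possible.

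In this work we give both. We construct a hybrid model that closes the gap at $d=7$ exactly (Theorem~\ref{t1}). Our main result, Theorem~\ref{t2}, shows that it realizes, with a memory of only $d-1$ days, every pattern distribution that a stationary or seasonal process can have. Theorems~\ref{t3} and~\ref{t4} quantify its accuracy. We report no simulations. The theorems hold for arbitrary records, and every score quoted for Imphal is taken from Ref.~\cite{Singh}.

Section~\ref{methods} defines the model. Section~\ref{results} gives the results and the Langevin and Fokker--Planck equations, and Section~\ref{conc} concludes. The longer proofs are in the appendices.

\section{Methods}
\label{methods}
We keep the three-part form of Ref.~\cite{Singh},
\begin{equation}
\hT(t)=\Lambda(t)+F(t)+\Gamma_0\zeta(t),
\label{hybrid}
\end{equation}
with a deterministic backbone $\Lambda$, a feedback $F$ and noise $\zeta$. Here $F$ depends on the model's own past. We first define the daily values $\hT_t$, and recover Eq.~\eqref{hybrid} from them in Section~\ref{langevin}.

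\subsection{Data and ordinal representation}
Let $x_1,\dots,x_N$ be a record with distinct values. Any ties are broken by an arbitrarily small perturbation. Fix $2\le d\le N$ and put $n=d-1$. The pattern $\pi_t$ is the vector of ranks of $(x_{t-n},\dots,x_t)$, and $\sigma_t$ is the vector of ranks of the last $n$ of these values. For a pattern $\pi$, let $\pi^-$ and $\pi^+$ be the patterns of its first and last $n$ entries. Thus $\pi_t^-=\sigma_{t-1}$ and $\pi_t^+=\sigma_t$. The last entry of $\pi_t$ is the \emph{slot} $j_t\in\{1,\dots,d\}$. The pair $(\sigma_{t-1},j_t)$ determines $\pi_t$.

We also fix a period $K$. The choice $K=1$ ignores the calendar, while $K=365$, with leap days omitted, resolves each day of the year. The \emph{ordinal network} has vertices $(t\bmod K,\sigma)$. A pattern $\pi$ on day $t$ is an edge from $(t-1,\pi^-)$ to $(t,\pi^+)$, so the record traces a walk on the network.

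A \emph{target} is a $K$-periodic sequence $p=(p_t)$ of probability distributions on patterns. It is \emph{balanced} if, for all $t$ and $\sigma$,
\begin{equation}
\sum_{\pi^+=\sigma}p_t(\pi)=\sum_{\pi^-=\sigma}p_{t+1}(\pi)=:\bar p_t(\sigma).
\label{balance}
\end{equation}

\subsection{Deterministic component}
The backbone is any sequence with bounded daily change,
\begin{equation}
|\Lambda_t-\Lambda_{t-1}|\le g.
\label{lip}
\end{equation}
This covers the Fourier series of Ref.~\cite{Singh}, to which a linear trend or a fixed Lorenz trajectory may be added. We write $A_t=\hT_t-\Lambda_t$ for the anomaly. With a persistence $0\le\rho<1$, the temperature expected without feedback is
\begin{equation}
m_t=\Lambda_t+\rho A_{t-1}.
\end{equation}

\subsection{Feedback term}
Each day the feedback selects a slot, which is the rank of the new temperature among the last $d$ values. We use two \emph{drivers} for this selection.
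\begin{enumerate}
\item \textit{Shuffled driver}, for the recorded period. Draw uniformly a walk that starts at the same vertex as the record and uses the same edges with the same multiplicities. This is the Eulerian shuffle of Kandel \textit{et al.}~\cite{Kandel}.
\item \textit{Markov driver}, for unlimited times. Given a balanced target, choose $\pi_t=\pi$ with probability $p_t(\pi)/\bar p_{t-1}(\sigma_{t-1})$ among the patterns with $\pi^-=\sigma_{t-1}$, as in Ref.~\cite{Bandt}. By Eq.~\eqref{balance}, this chain has a version on $t\in\mathbb Z$ in which $\pi_t$ has law $p_t$. We use that version.
\end{enumerate}
Let $\ell(t)$ and $u(t)$ be the days among $t-n,\dots,t-1$ whose ranks in $\pi_t$ are $j_t-1$ and $j_t+1$. The new value must lie between
\begin{equation}
L_t=\hT_{\ell(t)}\quad\text{and}\quad U_t=\hT_{u(t)}.
\end{equation}
We set $L_t=-\infty$ if $j_t=1$ and $U_t=+\infty$ if $j_t=d$.

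\subsection{Noise term}
Let $\xi_t$ be independent and uniform on $(0,1)$, and independent of the driver. Let $\Phi$ be the standard normal distribution function and $\Gamma>0$. The daily step is
\begin{align}
\hT_t=m_t+\Gamma\,\Phi^{-1}\Big[&(1-\xi_t)\,\Phi\Big(\frac{L_t-m_t}{\Gamma}\Big)\nonumber\\
&+\xi_t\,\Phi\Big(\frac{U_t-m_t}{\Gamma}\Big)\Big].
\label{step}
\end{align}
This is an autoregressive Gaussian step conditioned to fall in $(L_t,U_t)$. For $d=2$ it is a relative of the Diaconis--Freedman chain~\cite{DF}, which jumps at random into the interval to the left or right of its position.

Skewness and heavy tails can be imposed afterwards by the usual \emph{amplitude adjustment}~\cite{Theiler}. In a run of length $N$, the $k$th smallest model value is replaced by the $k$th smallest recorded value. Statements below concern the unadjusted series unless we say otherwise.

\subsection{Feedback diagnostics}
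The \emph{lower chain} of day $t$ is the sequence $t,\ell(t),\ell(\ell(t)),\dots$. It ends at the first of its days, $r$, that has slot $1$. Its span is $D_t^\downarrow=t-r+1$, or infinity if it never ends. The \emph{upper chain} uses $u$, ends at slot $d$, and has span $D_t^\uparrow$. Both depend only on the patterns.

Under the Markov driver, a lower chain is traced backward by a finite \emph{pointer chain}. Its states are $(t\bmod K,\sigma,i)$ with $\bar p_t(\sigma)>0$. The pointer $1\le i\le n$ marks day $t-n+i$. One step draws $\pi$ with $\pi^+=\sigma$, with probability $p_t(\pi)/\bar p_t(\sigma)$, and moves to $(t-1,\pi^-,i')$. If $i<n$, then $i'=i+1$. If $i=n$ and $\pi$ has slot $j>1$, then $i'$ is the position of rank $j-1$ in $\pi$. If $i=n$ and $j=1$, the chain is absorbed. The upper pointer chain is defined in the same way, with $j+1$ and $d$.

We call a target \emph{admissible} if it is balanced and, in both pointer chains, absorption can be reached from every state. This is decided by a graph search on at most $Kn\,n!$ states, which is $4320$ for $K=1$ and $d=7$.

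\section{Results \& Discussion}
\label{results}

\subsection{Modeling of the monthly and complete records}
\begin{theorem}
\label{t1}
Take any record, any $d$ and $K$, and any $\Lambda,\rho,\Gamma$. Run Eq.~\eqref{step} with the shuffled driver from $\hT_t=x_t$, $t\le n$. With probability one, each pattern occurs on each day of the period exactly as often as in the record. Hence $H$ and $C$ equal the recorded values at every embedding dimension up to $d$. After amplitude adjustment this still holds, and the histogram of values is exact as well.
\end{theorem}
\textit{Proof.} Suppose that the last $n$ values have pattern $\sigma_{t-1}$. Then $L_t<U_t$, and Eq.~\eqref{step} gives $L_t<\hT_t<U_t$, so the new window has pattern $\pi_t$. By induction the series traces the driver's walk, which has the recorded edge counts. A shorter window either ends a window of length $d$ or lies within the first $n$ days, so its counts agree too. Each new value has a density. All values are therefore distinct with probability one, and the adjustment preserves their order. $\square$

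For Imphal, the theorem applies to each of the twelve monthly series and to the complete record. It matches all $5040$ pattern frequencies at $d=7$, not only their two summaries $H$ and $C$. With $K=365$, a single run also matches the windows ending in each calendar month.

Further diagnostics can be matched at the same time by the standard minimum relative entropy tilt~\cite{Csiszar}. Let $S$ be a finite vector of polynomial statistics, such as Fourier coefficients, a trend slope and autocovariances at chosen lags. Assume that their gradients with respect to $x_d,\dots,x_N$ are linearly independent at the record. Let $\mathbb Q$ be the law of the model conditioned on a bounded open box containing the record, and put
\begin{equation}
\Psi(\nu)=\ln\E_{\mathbb Q}\exp\{\nu\cdot[S(\hT)-S(x)]\}.
\end{equation}
The record's own walk has positive probability, so $\mathbb Q$ has a positive density near $x$. The support of $S(\hT)$ thus contains a ball around $S(x)$, and the smooth convex function $\Psi$ tends to infinity with $|\nu|$. At its minimum $\nabla\Psi=0$. The law proportional to $e^{\nu\cdot S}\mathbb Q$ then has $\E S(\hT)=S(x)$, and it keeps the exact pattern counts. Unlike Eq.~\eqref{step}, this refinement has to be fitted numerically.

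\subsection{Modeling beyond the recorded period}
Any finite walk can be filled with numbers. The real question is whether the feedback can act forever without driving the temperature off the backbone or squeezing successive values together.

\begin{theorem}
\label{t2}
For a $K$-periodic target $p$ the following are equivalent.

(a) Some real-valued process, with $K$-periodic law and no ties within $d$ consecutive days, has pattern law $p_t$ on every day $t$.

(b) The target is admissible.

\noindent When they hold, take any backbone satisfying Eq.~\eqref{lip}, any $0\le\rho<1$ and any $\Gamma>0$. Then Eq.~\eqref{step} with the Markov driver has a solution $\hT^*_t$, $t\in\mathbb Z$, with the following properties.

(i) It has no ties within $d$ consecutive days, its daily distributions are continuous, and its pattern law on day $t$ is exactly $p_t$.

(ii) For every $k\ge1$ there is $c_k=c_k(p,\rho)$ such that
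\begin{equation}
\sup_t\big(\E|\hT^*_t-\Lambda_t|^k\big)^{1/k}\le c_k\,(g+\Gamma).
\end{equation}

(iii) Start a second run on day $s$ from any fixed window with pattern $\sigma_s$, with the same driver and noise. Then $\E|\hT_t-\hT_t^*|\le c\lambda^{t-s}$ for constants $c$ and $\lambda<1$.

(iv) If $\Lambda$ is $K$-periodic, so is the law of $\hT^*$.
\end{theorem}
The proof is in Appendix~\ref{appB}. Its idea is that a value can be held above the backbone only by its lower chain. When that chain ends, the temperature is released toward $m_t$, and part of its memory is lost.

\textit{Every record gives an admissible target.} Let $K$ divide $N$, join the end of the record to its beginning, and let $p$ be the pattern frequencies of this loop. Repeating the loop and shifting it by a uniform multiple of $K$ gives a process as in (a). For $K=1$, closing the loop changes the frequencies by at most $n/N$ in total variation. For the $27\,029$ days of 1951--2024 and $d=7$, this is below $2.3\times10^{-4}$. The network of a loop is strongly connected, so the frequencies of a long run converge to $p$ almost surely.

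The slot probabilities depend on the last $n$ values only through their order, so $\hT^*$ is a Markov process of order $n$. A memory of six days therefore reproduces the $d=7$ statistics of Imphal. Long-range correlations may be present in the data, but they are not needed to remove the mismatch found in Ref.~\cite{Singh}.

In case (iv), let $G$ be the distribution function of $\hT^*$ pooled over a period, and let $G_*$ be any continuous distribution function. By (i), the map $G_*^{-1}\circ G$ preserves all patterns almost surely. The pooled amplitude distribution can thus be prescribed freely, for example as a skewed stable law.

Admissibility is strictly stronger than balance. For $d=3$ and $K=1$, put mass $1/3$ on each of $123$, $231$ and $213$. This target is balanced, and it contains both slot $1$ and slot $3$. However, the lower neighbor of a rising day is always another rising day, so the lower chain of a rising day never ends. The target lies in the polytope of Ref.~\cite{Borga}, yet no stationary process has it. On the other hand, every balanced target with full support is admissible, because it has the same support as white noise.

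\subsection{Statistical accuracy}
Suppose that the true temperature has mean $\Lambda_t$ and is independent of a model run. The mean-square error of the run is then the variance of the temperature plus $\E A_t^2$. So $\E A_t^2$ is the price paid for ordinal realism.

\begin{theorem}
\label{t3}
Let $p$ be admissible. For $\rho=0$,
\begin{equation}
\E(\hT^*_t-\Lambda_t)^2\le(g+\Gamma)^2\,\E\big[(D_t^\downarrow)^2+(D_t^\uparrow)^2\big].
\label{upper}
\end{equation}
Conversely, let $d\ge3$, and let $\theta$ be the fraction of days that are local extrema under $p$. Fix $g_0>0$. Let $f$ be the long-run fraction of days on which the last two increments of $\Lambda$ are neither both $\ge g_0$ nor both $\le-g_0$. For every model with pattern law $p$, the long-time average $V$ of $\E A_t^2$ obeys
\begin{equation}
V\ge(\theta-f)\,g_0^2/6.
\label{lower}
\end{equation}
\end{theorem}
\textit{Proof.} Iterating Eq.~\eqref{onestep} of Appendix~\ref{appA} along the lower chain gives
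\[
A_t\le g\,(D_t^\downarrow-1)+\Gamma\sum_{s\in\text{chain}}\eta_s^+.
\]
The sum has at most $D_t^\downarrow$ terms. Each has mean square $1$ and is independent of the driver. By Minkowski's inequality, the positive part of $A_t$ has conditional mean square at most $(g+\Gamma)^2(D_t^\downarrow)^2$. The upper chain bounds the negative part in the same way, which proves Eq.~\eqref{upper}.

Now suppose that $\Lambda$ moves in one direction by at least $g_0$ on both steps from $t-2$ to $t$, while $\hT$ turns at $t-1$. On one of the two steps $A$ changes by at least $g_0$, so $A_{t-2}^2+A_{t-1}^2+A_t^2\ge g_0^2/2$. The average probability of this event is at least $\theta-f$, and averaging over $t$ gives Eq.~\eqref{lower}. $\square$

The constant in Eq.~\eqref{upper} needs no simulation. If $\mathsf B$ is the transition matrix of a pointer chain on its unabsorbed states, the mean squares of its absorption times are the entries of $(1+\mathsf B)(1-\mathsf B)^{-2}\mathbf 1$. For a slow sinusoid and $\theta>0$, taking $g_0$ to be a small fixed fraction of $g$ makes $f<\theta/2$. With $\Gamma\le g$, the two bounds are then both of order $g^2$. The price is set by the \emph{daily change} of the backbone, and no model with the same target has a price of smaller order.

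The scores of Ref.~\cite{Singh} are of a different kind, since its backbone is fitted to the record on which it is scored. In that setting exact ordinal agreement costs nothing. The argument is the familiar one that projection onto a correct order constraint improves an estimate~\cite{RWD,CFG}. Let $\mathcal C$ be the closed convex cone of series $y$ with $y_s\le y_t$ whenever $|s-t|\le n$ and $x_s<x_t$. Its interior consists of the series with the recorded pattern sequence.

\begin{theorem}
\label{t4}
Let $z\notin\mathcal C$ be any modeled series with correlation $r>0$ with the record. There is a series $z^*$ with the recorded patterns, with the mean and variance of $z$, and with strictly better $R^2$, $RMSE$ and $KGE$. It is the limit as $\Gamma\to0$ of Eq.~\eqref{step} with backbone $z^*$, started on $z^*$ and driven by the recorded patterns.
\end{theorem}
\textit{Proof.} Let $y$ be the Euclidean projection of $z$ onto $\mathcal C$. Then $\langle z-y,v\rangle\le0$ for all $v\in\mathcal C$, with equality for $v=y$. The cone contains all constant series, so $y$ has the mean $\bar z$ of $z$. It also contains $x-\bar x$. Hence
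\begin{align*}
\langle y-\bar z,x-\bar x\rangle&\ge\langle z-\bar z,x-\bar x\rangle>0,\\
\|y-\bar z\|^2&=\|z-\bar z\|^2-\|z-y\|^2.
\end{align*}
The correlation of $y$ with $x$ is therefore at least
\begin{equation}
r\,\big(1-\|z-y\|^2/\|z-\bar z\|^2\big)^{-1/2}>r.
\end{equation}
Add to $y$ a small multiple of an interior point of $\mathcal C$, so that the correlation still exceeds $r$. Then shift and rescale to the mean and variance of $z$, and call the result $z^*$. At fixed mean and variance, all three scores improve strictly with the correlation. Finally, by induction on $t$, as $\Gamma\to0$ the center $m_t$ tends to $z_t^*$, which lies strictly inside the limiting slot. Equation~\eqref{step} then gives $\hT_t\to z^*_t$. $\square$

For the complete Imphal record, Ref.~\cite{Singh} reports $R^2\approx0.69$, $RMSE\approx1.8\,^\circ$C and $KGE\approx0.82$. Its continuous-valued outputs miss the recorded $(H,C)$, so they lie outside $\mathcal C$. Theorem~\ref{t4} thus improves all three scores while reducing the $CH$ error to zero. The same holds for the January scores $0.81$, $0.71\,^\circ$C and $0.84$. This comparison uses the recorded pattern sequence and is not evidence of forecast skill.

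Theorems~\ref{t1} and~\ref{t2} also carry a warning. They hold for every noise amplitude and use no chaotic forcing. Agreement in the $CH$ plane alone therefore identifies neither the size nor the origin of the fluctuations.

\subsection{Langevin \& Fokker--Planck equations for $\hT$}
\label{langevin}
The Langevin equation of Ref.~\cite{Singh} has a drift that depends only on time, so under white noise its variance grows as $\Gamma^2t$. We now derive an equation whose daily samples are exactly the stable model of Theorem~\ref{t2}.

Let $0<\rho<1$, interpolate $\Lambda$ smoothly, and put
\begin{gather*}
\kappa=-\ln\rho,\qquad \Gamma_0^2=2\kappa\Gamma^2/(1-\rho^2),\\
\psi(s,y)=\dot\Lambda(s)-\kappa\,[y-\Lambda(s)].
\end{gather*}
Consider times $t-1\le s<t$. For the Ornstein--Uhlenbeck process $dy=\psi\,ds+\Gamma_0dW$ at position $y$ at time $s$, the value at time $t$ is Gaussian with mean and variance
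\begin{align*}
\mu&=\Lambda_t+e^{-\kappa(t-s)}[y-\Lambda(s)],\\
v^2&=\Gamma_0^2\,[1-e^{-2\kappa(t-s)}]/(2\kappa).
\end{align*}
At $s=t-1$ and $y=\hT_{t-1}$ these equal $m_t$ and $\Gamma^2$. Let $w_1<\dots<w_n$ be the last $n$ daily values in increasing order, with $w_0=-\infty$ and $w_d=+\infty$. Let $\omega_j$ be the Markov driver's probability of slot $j$. Define
\begin{align}
Z_j(s,y)&=\Phi\Big(\frac{w_j-\mu}{v}\Big)-\Phi\Big(\frac{w_{j-1}-\mu}{v}\Big),\nonumber\\
h(s,y)&=\sum_{j=1}^d\omega_j\,\frac{Z_j(s,y)}{Z_j(t-1,\hT_{t-1})}.
\label{h}
\end{align}
Each $Z_j$ is a conditional probability of the Ornstein--Uhlenbeck process. Hence $h$ is bounded and positive for $s<t$, starts at $1$, and satisfies
\begin{equation}
\partial_sh+\psi\,\partial_yh+\tfrac12\Gamma_0^2\,\partial_y^2h=0.
\label{back}
\end{equation}
Weight the paths by the terminal value of $h$. By Girsanov's theorem, this Doob transform~\cite{Doob,DaiPra} obeys the Langevin equation
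\begin{equation}
d\hT=\big[\psi+\Gamma_0^2\,\partial_y\ln h\big](s,\hT)\,ds+\Gamma_0\,dW.
\label{lang}
\end{equation}
This is Eq.~\eqref{hybrid}, with colored noise and a nonlinear delayed feedback given by
\begin{equation}
d\zeta=-\kappa\zeta\,ds+dW,\qquad \dot F=-\kappa F+\Gamma_0^2\,\partial_y\ln h.
\end{equation}

Given the last $n$ daily values, the density $P(y,s)$ of $\hT(s)$ obeys the Fokker--Planck equation
\begin{equation}
\partial_sP=-\partial_y\big[(\psi+\Gamma_0^2\,\partial_y\ln h)P\big]+\tfrac12\Gamma_0^2\,\partial_y^2P.
\label{fp}
\end{equation}
Its solution is $P=hP_0$, where $P_0$ is the Gaussian Ornstein--Uhlenbeck density started at $\hT_{t-1}$. Indeed, for $P=hP_0$ the right side of Eq.~\eqref{fp} expands to
\[
h\big[-\partial_y(\psi P_0)+\tfrac12\Gamma_0^2\partial_y^2P_0\big]-P_0\big[\psi\partial_yh+\tfrac12\Gamma_0^2\partial_y^2h\big],
\]
which equals $\partial_s(hP_0)$ by Eq.~\eqref{back}. As $s\to t$,
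\begin{equation}
P(y,t)=\frac{\omega_j\,P_0(y,t)}{Z_j(t-1,\hT_{t-1})},\qquad w_{j-1}<y<w_j.
\end{equation}
This is the transition density of Eq.~\eqref{step}. At the end of the day the oldest value is dropped and $y$ is appended, so the description is closed and involves no approximation.

\section{Conclusion}
\label{conc}
We have constructed a hybrid temperature model whose feedback acts on the ranks of the preceding days. It reproduces the ordinal statistics of any record exactly, including the $d=7$ statistics that the earlier model of Imphal missed. For unlimited times it realizes precisely the admissible targets, and these are all the targets that a stationary or seasonal process without ties can have. It stays near its backbone, forgets its initial state exponentially fast, and has an exact Langevin and Fokker--Planck description.

Several limits remain. We have not run the model on the Imphal data, so the constant in Eq.~\eqref{upper} and the margin in Theorem~\ref{t4} are not evaluated. The explicit step~\eqref{step} does not match the seasonal mean or the autocovariances exactly. For those we have the tilted law, on a finite period only. Heavy tails enter through the amplitude distribution and not through jumps. Finally, exact agreement also reproduces the sampling error of the record, so $d$ and $K$ should be chosen with the record length in mind.

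\section*{Data Availability}
No data were generated or analyzed.

\appendix
\section{Properties of the daily step}
\label{appA}
Write Eq.~\eqref{step} as $\hT_t=q(m_t,L_t,U_t,\xi_t)$. Let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Since $I''=-1/I<0$, this function is strictly concave. For $L<U$ put $a_L=\Phi((L-m)/\Gamma)$, $a_U=\Phi((U-m)/\Gamma)$ and $a_\xi=(1-\xi)a_L+\xi a_U$. Differentiation gives
\begin{gather}
\alpha=\partial_Lq=\frac{(1-\xi)I(a_L)}{I(a_\xi)},\quad
\beta=\partial_Uq=\frac{\xi I(a_U)}{I(a_\xi)},\nonumber\\
\gamma=\partial_mq=1-\alpha-\beta>0,
\label{derivs}
\end{gather}
where the inequality is the strict concavity of $I$.

Thus $q$ is nondecreasing and $1$-Lipschitz in $(m,L,U)$ for the maximum norm. It extends continuously to $L=U$, with $q=L$. It increases strictly if a finite $L$ increases strictly while $m$ and $U$ do not decrease. This remains true from a starting point with $L=U$, because $q\ge L$ always. For $L<U$, it is also strictly increasing in $\xi$.

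Raising $U$ to $+\infty$, and both $m$ and $L$ to $\max(L,m)$, can only increase $q$. This and the mirror argument give
\begin{equation}
\min(U_t,m_t)-\Gamma\eta_t^-\le\hT_t\le\max(L_t,m_t)+\Gamma\eta_t^+.
\label{onestep}
\end{equation}
Here $\eta_t^+=\Phi^{-1}((1+\xi_t)/2)$ and $\eta_t^-=-\Phi^{-1}(\xi_t/2)$. Each is distributed as the modulus of a standard normal variable. We write $\eta_t=\max(\eta_t^+,\eta_t^-)$.

\section{Proof of Theorem~\ref{t2}}
\label{appB}

\textit{Step 1: (a) implies (b).} Let $X$ be as in (a). Balance is immediate, since both sides of Eq.~\eqref{balance} give the law of $\sigma_t$. Replacing $X$ by $\arctan X$, we may assume that $X$ is bounded. Put
\[
\Delta_t=\min\{|X_u-X_v|:\ t-2n<v<u\le t,\ u-v\le n\}.
\]
Along an infinite lower or upper chain the values are monotone and bounded, so their successive differences tend to zero. The chain visits every set of $n$ consecutive earlier days. Hence $\Delta_t\to0$ as $t\to-\infty$ whenever an infinite chain exists.

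The variables $\Delta_{-kK}$ are positive and identically distributed. By Fatou's lemma, the probability that they tend to zero is at most $\Pr(\Delta_0<\varepsilon)$ for every $\varepsilon>0$, and so it vanishes. All chains of $X$ are therefore finite almost surely.

Now take a pointer state $(t,\sigma,i)$. The event $\sigma_t=\sigma$ has positive probability, and on it the chain of day $t-n+i$ ends. Some finite word of patterns, of positive probability, therefore leads from this state to absorption. Each of its patterns lies in the support of the target, so the word is a path of the pointer chain. This proves (b).

In the remaining steps we assume (b) and construct $\hT^*$. The case $\Lambda=0$ then gives (a).

\textit{Step 2: flushing blocks.} Call the block of days $(s,s+b]$, with $b\ge n$, \emph{flushing} if both chains of each of its last $n$ days end inside it. The pointer chains are finite and absorbing. Hence all chains are finite almost surely, and the probability that a block is not flushing tends to zero as $b\to\infty$, uniformly in $s$. Fix $b$ so that this probability is at most half the smallest positive $\bar p_t(\sigma)$. Given the driver and noise up to day $s$, the future of the driver depends only on $\sigma_s$. The block is therefore flushing with conditional probability at least $1/2$.

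\textit{Step 3: moments.} Let $M_s=\max_{s-n<t\le s}|A_t|$. For $t>s-n$ define
\[
B_t=M_s+g\,(t-s+n-1)+\Gamma\sum_{s<v\le t}\eta_v.
\]
For $t>s$, Eq.~\eqref{onestep} gives
\begin{equation}
A_t\le\max\{A_{\ell(t)}+g\,(t-\ell(t)),\ \rho A_{t-1}\}+\Gamma\eta_t,
\label{rec}
\end{equation}
where the first entry is absent if $j_t=1$. With the mirror inequality, induction yields $|A_t|\le B_t$.

Since $B_{t-1}\ge M_s$, we also have $\rho A_{t-1}\le B_{t-1}-(1-\rho)M_s$. Suppose that the lower chain of $t$ ends after day $s$. Induction along that chain in Eq.~\eqref{rec}, starting from its end, gives $A_t\le B_t-(1-\rho)M_s$. The upper chain bounds $-A_t$ in the same way. Thus
\begin{equation}
M_{s+b}\le aM_s+\Xi,\quad \Xi=g\,(b+n-1)+\Gamma\!\!\sum_{s<v\le s+b}\!\!\eta_v,
\label{drift}
\end{equation}
with $a=\rho$ for a flushing block and $a=1$ otherwise. By Step 2, the $L^k$ norms satisfy
\[
\|M_{s+b}\|_k\le\Big(\frac{1+\rho^k}{2}\Big)^{1/k}\|M_s\|_k+\|\Xi\|_k.
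\]
The factor is less than $1$, and $\|\Xi\|_k$ is at most a constant times $g+\Gamma$. Inside the block, $|A_t|\le M_s+\Xi$. Every run that starts with $M_s\le n(g+\Gamma)$ therefore obeys the bound in (ii) at all later times.

\textit{Step 4: contraction.} Fix the driver and noise in a block. Let $J$ be the norm, induced by the maximum norm, of the Jacobian of the map from the initial window to the final window. By Eq.~\eqref{derivs} the Jacobian has nonnegative entries. Let $1-e_t$ be the derivative of $\hT_t$ when all initial values are shifted equally. Then $J$ is the maximum of $1-e_t$ over the last $n$ days. We have $e_t=0$ on the initial window, and afterwards
\[
e_t=\alpha_te_{\ell(t)}+\beta_te_{u(t)}+\gamma_t\,(1-\rho+\rho e_{t-1}).
\]
It follows that $0\le e_t\le1$, so $J\le1$, and that
\begin{equation}
e_t\ge\alpha_te_{\ell(t)}+(1-\rho)\gamma_t.
\label{loss}
\end{equation}

Put $\bar a=(1+\rho)/2$ and $R=2\,\E\Xi/(1-\bar a)$, and suppose that $M_s\le R$. With conditional probability at least $2^{-b-1}$, the block is flushing and all its $\xi_t$ lie in $[1/4,3/4]$. On this event, Step 3 confines every finite $(L_t-m_t)/\Gamma$ and $(U_t-m_t)/\Gamma$ to a fixed compact interval. By Eq.~\eqref{derivs} and compactness, there is $c_0\in(0,1)$ with $\alpha_t\ge c_0$ when $j_t>1$ and $\gamma_t\ge c_0$ when $j_t=1$. Applying Eq.~\eqref{loss} along the lower chains gives $J\le1-(1-\rho)c_0^b$. Hence
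\[
\E[J\mid\text{past}]\le1-\delta,\qquad\delta=2^{-b-1}(1-\rho)c_0^b.
\]

We combine this with Eq.~\eqref{drift} through a weight, following Hairer and Mattingly~\cite{HM}. Let $\mathcal V_s=1+\varepsilon M_s$ with $\varepsilon=\delta/(2R)$. If $M_s\le R$, then $\E[M_{s+b}\mid\text{past}]\le\bar aR+\E\Xi\le R$, so
\[
\E[J\mathcal V_{s+b}\mid\text{past}]\le1-\delta/2.
\]
If $M_s>R$, then $\E[M_{s+b}\mid\text{past}]\le(1+\bar a)M_s/2$, so
\[
\E[J\mathcal V_{s+b}\mid\text{past}]\le\frac{1+\varepsilon R(1+\bar a)/2}{1+\varepsilon R}\,\mathcal V_s.
\]
In both cases the left side is at most $\lambda_0\mathcal V_s$ for a fixed $\lambda_0<1$. The product of the norms $J$ over $k$ successive blocks thus has conditional mean at most $\lambda_0^k\mathcal V_s$. An incomplete block contributes a factor at most $1$.

The windows with a given pattern form a convex set. Integrating along the segment between two of them, $w$ and $w'$, gives
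\begin{align}
\E\big[|\hT_t-\hT_t'|\,\big|\,\text{past}\big]\le{}&\lambda_0^{\lfloor(t-s)/b\rfloor}\,\|w-w'\|_\infty\nonumber\\
&\times\big[1+\varepsilon\max(M_s,M_s')\big].
\label{contract}
\end{align}

\textit{Step 5: existence.} Let $\hT^{(s)}$ start on day $s$ from the window whose entries are $\Lambda_s+\Gamma\sigma_s(i)$, $1\le i\le n$. It has $M_s\le n(g+\Gamma)$. On day $s$, the runs $\hT^{(s)}$ and $\hT^{(s-1)}$ have the same pattern, and their anomalies have bounded second moments. By Eq.~\eqref{contract}, $\E|\hT_t^{(s)}-\hT_t^{(s-1)}|$ is summable as $s\to-\infty$. So $\hT^{(s)}_t$ converges almost surely to a limit $\hT_t^*$, which is a function of the driver and noise up to day $t$.

Fatou's lemma gives (ii). If $\Lambda$ is $K$-periodic, the construction commutes with shifts by $K$, which gives (iv). By continuity, the limit satisfies the step with the extended $q$, and respects the driver's order with weak inequalities.

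\textit{Step 6: no collapse.} Suppose that $\hT_t^*$ equals one of the preceding $n$ values. It would lie strictly inside its slot if $L_t<U_t$, so $L_t=U_t=\hT_t^*$. The later of the days $\ell(t)$ and $u(t)$ is then itself tied with one of its preceding $n$ days. Repeating the argument, the value $\hT^*_t$ occurs on arbitrarily early days.

Now condition on the driver, let $r$ be the end of the lower chain of $t$, and condition on all the noise except $\xi_r$. The values before day $r$ are then fixed. Day $r$ has slot $1$, so $\hT_r^*$ is strictly increasing in $\xi_r$. By Appendix~\ref{appA}, all later values are nondecreasing in $\xi_r$, and those on the chain are strictly increasing. In particular $\hT_t^*$ is strictly increasing in $\xi_r$, so its conditional law has no atoms. It therefore almost surely avoids the countably many values before day $r$.

Ties thus have probability zero, and $\hT^*$ displays exactly the driver's patterns. This proves (i). Applying Eq.~\eqref{contract} to $\hT^*$ and a second run, and using (ii), proves (iii). $\square$

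\end{document}
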